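\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{open}{Open Problem}
\let\eps=\varepsilon

\title{Unzipping Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct nonoverlapping unfoldings whose cuts form a single path, for three
large families of convex polyhedra. First, every convex polyhedron has such an
unfolding after an affine stretch. Second, every centrally symmetric convex
polyhedron has one. Third, so does every convex polyhedron sufficiently close
to a given smooth, positively curved body. Whether all convex polyhedra can be
unzipped remains open, but any exceptions are nowhere dense.
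\end{abstract}

\section{Introduction}

A bag can be made from one flat piece of fabric with one zipper sewn around its
border. When the zipper closes, the border becomes a single seam on a 3D
surface. Which shapes can be made this way? For convex polyhedra, the question
has been open since 2010 \cite{LDD10}. We do not answer it for every polyhedron.
We do answer it for all polyhedra in an open dense set of convex shapes, and for
all centrally symmetric ones.

\paragraph{Unfolding.}
The \emph{curvature} $\kappa(v)$ of a vertex $v$ of a convex polyhedron $Q$ is
$2\pi$ minus the sum of its face angles. The curvatures are positive and sum to
$4\pi$. Cutting the surface along a tree through all vertices leaves a closed
flat disk, which has a locally isometric map to the plane, its
\emph{development}. We call the result a \emph{net} if this map is injective,
boundary included. Cuts are piecewise smooth and may cross faces. The source
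unfolding \cite{SS86} and the star unfolding \cite{AO92} avoid overlap for every
convex polyhedron, but typically each vertex is a leaf of their cut trees.

\paragraph{Unzipping.}
A \emph{zipper net} is a net whose cut tree is a path. Shephard \cite{She75}
considered cut paths made of edges, which need not exist because the graph of
$Q$ need not have a Hamiltonian path. Lubiw, Demaine, Demaine, Shallit, and
Shallit \cite{LDD10} unzipped the Platonic and Archimedean solids, and asked
whether every convex polyhedron has a zipper net when the path may cross faces.
O'Rourke \cite{OR15} studied paths that spiral from top to bottom, and found
that on generic polyhedra they usually produce overlap. His survey \cite{OR19}
lists the problem as open, even for polyhedra inscribed in a sphere. The
positive results that we know of concern only special shapes, such as those
above and certain prismoids \cite{DDU13}.

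\paragraph{Our results.}
We build on the continuous bloomings of Demaine, Demaine, Hart, Iacono,
Langerman, and O'Rourke \cite{DDH11}. Following \cite{AHMS96}, they walk around
a tree to turn it into a path. They then certify that moving parts never
collide by means of supporting planes, either of the polyhedron or of a larger,
``grown'' one. Their walk makes the \emph{dual} tree a path and leaves the
unfolded shape in place. We walk around the \emph{cut} tree instead. This
detaches thin spikes of surface and reattaches them elsewhere, so we must find
room for them. We do so by growing the rest of the surface into convex or nearly
convex regions and keeping the spikes outside. The growing step inserts material
along cuts, as in the star unfoldings from curves of Itoh, O'Rourke, and
V\^{\i}lcu \cite{IOV10} and of Kiazyk and Lubiw \cite{KL16}.

Section~\ref{sec:sharp} unzips every convex polyhedron with two vertices of
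curvature more than~$\pi$. Hence every convex polyhedron has an affine image
with a zipper net, an analog of Ghomi's theorem on edge unfoldings \cite{Gho14}.

Section~\ref{sec:geodesic} introduces the main construction, a triple spiral
that carries the spikes far away. It unzips every convex polyhedron with a
simple closed geodesic, and therefore every centrally symmetric one.

Section~\ref{sec:smooth} adapts the spiral to all polyhedra near a smooth,
positively curved body, however their vertices are distributed. In particular,
large random polyhedra inscribed in a sphere almost surely have zipper nets.
Section~\ref{sec:open} describes what is left.

\section{Unzipping Between Two Sharp Vertices}
\label{sec:sharp}

Besides the Gauss--Bonnet theorem, we use two standard facts. A shortest path
never passes through a vertex of positive curvature. And if the boundary of a
flat disk develops to a simple closed curve, then the whole development is
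injective, because winding numbers count preimages.

Let $D$ be a closed disk cut from $Q$, with boundary oriented so that $D$ is on
the left. The \emph{vertices of $D$} are the vertices of $Q$ in its interior. A
system of \emph{teeth} consists of pairwise disjoint geodesics, one from each
vertex of $D$ to a point of $\partial D$, called its \emph{foot}. A tooth meets
$\partial D$ only at its foot, and transversally.

Teeth let us both grow and shrink $D$. The \emph{grown disk} $D^+$ is obtained
by cutting the tooth of each vertex $v$ and inserting a circular sector with
apex $v$, angle $\kappa(v)$, and radius the length of the tooth. This disk is
flat. The \emph{spike} of $v$ is a thin triangle bounded by the tooth, a short
arc of $\partial D$ starting at the foot (the \emph{base}), and a second
geodesic back to~$v$. We always take the bases so short that the spikes are flat
and disjoint. Removing the spikes leaves the \emph{body} $D^-$, a subset
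of~$D^+$. To \emph{tour} an arc of $\partial D$ is to follow it, replacing each
base by the other two sides of its spike.

\begin{lemma}\label{lem:grow}
Suppose that $\partial D$ consists of geodesics meeting at interior angles at
most~$\pi$. Then shortest paths from the vertices of $D$ to $\partial D$ form a
system of teeth. At each foot the boundary is straight and perpendicular to the
tooth, and $D^+$ develops injectively onto a convex set.
\end{lemma}

\begin{proof}
A shortest path to $\partial D$ makes an angle at least $\pi/2$ with the
boundary on each side, so both angles equal $\pi/2$. If two such paths meet at
an interior point, their remaining lengths are equal, and exchanging the
remainders gives shortest paths, which cannot bend. If they share a foot, they
have the same direction there. In either case one path contains the other, and
so passes through a vertex, which is impossible.

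Each inserted arc continues $\partial D$ without a corner and turns left. Thus
$\partial D^+$ never turns right, and its total turning is $2\pi$ by
Gauss--Bonnet. It therefore develops to a simple convex curve.
\end{proof}

\begin{algorithm}[Zip-Tour]
Suppose that $\kappa(u),\kappa(w)>\pi$. Let $\gamma$ be a shortest path from $u$
to $w$, and let $D$ be the surface cut open along $\gamma$, with the teeth of
Lemma~\ref{lem:grow}. The zipper follows $\gamma$ from $u$ to $w$, replacing the
base of each spike, on either side of $\gamma$, by its other two sides.
\end{algorithm}

\begin{theorem}\label{thm:sharp}
If a convex polyhedron has two vertices of curvature more than $\pi$, then
Zip-Tour produces a zipper net.
\end{theorem}

\begin{proof}
The two corners of $D$ have angles less than $\pi$, so Lemma~\ref{lem:grow}
applies and no foot is at $u$ or~$w$. Teeth on opposite sides may end at the same
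point of $\gamma$, but then their bases extend in opposite directions. So short
bases have disjoint interiors on $\gamma$, and the zipper is a simple path
through all vertices.

The cut surface consists of $D^-$ and the spikes, each attached along its base
to the opposite side of~$\gamma$. The body develops into the convex set $D^+$.
Each spike develops to a right triangle erected outward on a segment of
$\partial D^+$, so the nearest-point projection onto $D^+$ maps it into that
segment. These segments are disjoint. Hence the spikes are disjoint, and each
meets the body only along its base.
\end{proof}

\begin{corollary}
Every convex polyhedron has an affine image with a zipper net.
\end{corollary}

\begin{proof}
Choose the vertical direction so that the highest and lowest vertices are
unique, and stretch vertically. As the factor grows, the sets of unit outer
normals at these vertices exhaust open hemispheres. Their areas, which are the
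two curvatures, tend to $2\pi$.
\end{proof}

\section{Unzipping Around a Closed Geodesic}
\label{sec:geodesic}

When all curvatures are small, the gap opened at an end of the zipper is too
narrow to hold the spikes. Far from that end, however, the gap is wide. We get
far away by winding around the polyhedron many times.

A \emph{belt} is a closed annulus on $Q$ with coordinates
$(s,y)\in(\mathbb R/\ell\mathbb Z)\times[0,1]$. It separates two closed disks:
$N$, bounded by $y=1$, and $S$, bounded by $y=0$. The disk $N$ is on the left as
$s$ increases. We write $s$ as a real number to record winding.

\begin{algorithm}[Zip-Spiral]
Suppose that we have a belt, teeth in $N$ and $S$, and vertices $u\in N$ and
$w\in S$ with feet $(0,1)$ and $(L,0)$. We allow $u$ and $w$ to be these
boundary points themselves, with teeth of length zero. Give spikes to all other
vertices of $N$ and $S$. Choose $\eta>0$ so small that no base comes within
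$\eta$ of the foot of $u$ or $w$. Draw three \emph{strands}, piecewise linear in
the coordinates:
\begin{align*}
\sigma_1&:\ (0,1)\to(L/2+\ell/6,\,1/2)\to(L+\eta,0),\\
\sigma_2&:\ (\eta,1)\to(L+\ell-\eta,0),\\
\sigma_3&:\ (-\eta,1)\to(L/2-\ell/6,\,1/2)\to(L,0).
\end{align*}
The zipper consists of the following parts, in order.
\begin{itemize}
\item Follow the tooth of $u$ and descend $\sigma_1$.
\item Tour $\partial S$ from $s=L+\eta$ to $s=L+\ell-\eta$, and ascend $\sigma_2$.
\item Tour $\partial N$ from $s=\eta$ to $s=\ell-\eta$.
\item Descend $\sigma_3$ and follow the tooth of $w$.
\end{itemize}
\end{algorithm}

At every height $y$ we have $\sigma_3<\sigma_1<\sigma_2<\sigma_3+\ell$, so the
zipper is simple. It visits every vertex, provided that all vertices in the belt
lie on strands. The strands divide the belt into three \emph{strips}:
\begin{center}
\begin{tabular}{llll}
strip & between & side on $y=1$ & side on $y=0$\\ \hline
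$A$ & $\sigma_1,\sigma_2$ & $[0,\eta]$ & $[L+\eta,L+\ell-\eta]$\\
$B$ & $\sigma_3,\sigma_1$ & $[-\eta,0]$ & $[L,L+\eta]$\\
$C$ & $\sigma_2-\ell,\sigma_3$ & $[\eta-\ell,-\eta]$ & $[L-\eta,L]$
\end{tabular}
\end{center}
The four sides of coordinate length $\eta$ are uncut, and we call them
\emph{gates}. With the bodies slit along the teeth of $u$ and $w$, the cut
surface is the chain
\[
\text{spikes of }S\;-\;A\;-\;N^-\;-\;B\;-\;S^-\;-\;C\;-\;\text{spikes of }N .
\]
Call the three terms before $B$ the \emph{upper half}, and the three after it
the \emph{lower half}. The half-turn $(s,y)\mapsto(L-s,1-y)$ exchanges their
roles. We will lay out $B$ horizontally, with the upper half above it and the
lower half below.

A closed geodesic, as usual, contains no vertex.

\begin{theorem}\label{thm:geodesic}
Every convex polyhedron with a simple closed geodesic has a zipper net.
\end{theorem}

\begin{proof}
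As the belt, take a flat cylinder of small width $\delta$ around the geodesic,
with $s$ measuring length. Use the teeth of Lemma~\ref{lem:grow}, and let $H$
bound their lengths. The vertices of $N$ have total curvature $2\pi$, so there
are at least two, and one of them, $u$, has curvature $\kappa\le\pi$. Choose $w$
in $S$ likewise. We can make $L$ as large as we wish by adding multiples
of~$\ell$.

Develop $B$ by the map $(s,y)\mapsto(s,-\delta(1-y))$. The convex set $N^+$ has
the gate of $B$ on its boundary, so it lies on or above the horizontal axis. The
vertex $u$ is at a point $(0,h)$ with $h>0$.

Let $A_0$ be the image of $A$ under the same map, together with the spikes of $S$
hanging from it. These are right triangles below disjoint bases, so $A_0$ does
not overlap itself. The true position of $A$ and its spikes is $\rho(A_0)$,
where $\rho$ is the counterclockwise rotation by $\kappa$ about $u$. The image
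of the horizontal axis under $\rho$ supports $N^+$ and separates it from
$\rho(A_0)$, which touches that line only in its gate. Thus the upper half
develops injectively.

A point $(x,-d)$ of $A_0$ has $0\le d\le\delta+H$, and $\rho$ moves it to height
\[
h+x\sin\kappa-(h+d)\cos\kappa .
\]
This is positive at the ends of the gate, where $d=0$ and $x\ge0$. All other
corners of $A_0$ have $x\ge L/2$. There the height is positive if
$\kappa\ge\pi/2$, and also if $\kappa<\pi/2$ and $(L/2)\sin\kappa>\delta+H$. So
for large $L$, all of $\rho(A_0)$ is strictly above the axis.

The upper half therefore lies at heights at least $0$ and meets $B$ only in a
gate. By symmetry, the lower half develops injectively, lies at heights at most
$-\delta$, and meets $B$ only in the other gate.
\end{proof}

\begin{corollary}
Every centrally symmetric convex polyhedron has a zipper net.
\end{corollary}

\begin{proof}
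We use the girth curve of Sch\"affer \cite{Sch67}. Put the center at the origin,
and choose $x$ to minimize the surface distance $\lambda$ from $x$ to $-x$. A
shortest path from $x$ to $-x$, followed by its negative, is a closed curve $c$
with $c(s+\lambda)=-c(s)$. Every arc of $c$ of length $\lambda$ joins antipodal
points, and so is a shortest path. Hence $c$ is a geodesic and avoids the
vertices. It is simple because any two of its points lie on one such arc.
\end{proof}

\section{Unzipping Near a Smooth Body}
\label{sec:smooth}

A simple closed geodesic requires a set of vertices with total curvature exactly
$2\pi$, which a generic polyhedron lacks. Our main theorem does without it.

\begin{theorem}\label{thm:smooth}
Let $K\subset\mathbb R^3$ be a convex body whose boundary is smooth and has
positive Gaussian curvature. There is an $\eps>0$ such that every convex
polyhedron within Hausdorff distance $\eps$ of $K$ has a zipper net.
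\end{theorem}

Such bodies are dense among convex bodies, and convex hulls of random samples
from $K$ or $\partial K$ converge to $K$ almost surely. So the theorem gives the
following.

\begin{corollary}
The convex polyhedra with no zipper net are nowhere dense in the Hausdorff
metric. For $K$ as above and independent uniform random points in $K$, or on
$\partial K$, almost surely the convex hull of the first $n$ points has a zipper
net for all large~$n$.
\end{corollary}

We again run Zip-Spiral, with two changes. The belt now develops to a slightly
bent strip, which limits $L$. We compensate by passing $\sigma_1$ and $\sigma_3$
through many vertices, so that the gaps open faster. The boundary of the belt
also wiggles, and we compensate for that by tilting the teeth.

By the Lyusternik--Schnirelmann theorem, every smooth Riemannian sphere has a
simple closed geodesic \cite{Gra89}. Fix one on $\partial K$, of length $\ell$.
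Near it use coordinates $(s,t)$, where $t$ is signed distance from the geodesic
and $s$ is arclength at the nearest point. Transfer these coordinates to $Q$ by
radial projection from a fixed interior point of $K$. Below, $o(1)$ denotes a
quantity that tends to zero with $\eps$, uniformly over all $Q$ within distance
$\eps$ of $K$.

By compactness, every outer normal of $Q$ is within $o(1)$ of the normal of $K$
at the corresponding point. So the projection changes unit tangent vectors by
$o(1)$. The sets of unit normals at the vertices of $Q$ tile the sphere and have
areas $\kappa(v)$. Hence every $\kappa(v)$ is $o(1)$. Moreover, the total
curvature of the vertices in a fixed region with piecewise smooth boundary tends
to the integral curvature of that region on $\partial K$, even if its boundary
is moved by $o(1)$.

\begin{lemma}\label{lem:turn}
Let $t=F(s)$ be a piecewise smooth arc on $Q$ of bounded length, with
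$F,F'=o(1)$. Suppose that the vertices on it have total curvature $o(1)$. Then
its total signed turning, measured on either side, is $o(1)$.
\end{lemma}

\begin{proof}
First consider a shortest path on $Q$. At each edge, its unit tangent jumps by a
nonpositive multiple of an outer normal. On a subpath of small length $r$, all
these normals are within $O(r)+o(1)$ of one unit vector $\nu$, and all tangents
have $\nu$-component $O(r)+o(1)$. Summing the $\nu$-components of the jumps shows
that their total size is $O(r)+o(1)$. Therefore, when shortest paths on $Q$
converge to a shortest path on $\partial K$, their tangents converge uniformly
too.

Fix a small $r>0$ depending on $K$. Given a subarc whose $s$-range has length
between $r$ and $2r$, join its ends by shortest paths to the point with $t=r$
above the middle of that range. Along any sequence with $\eps\to0$, a subsequence
of these triangles converges to a small geodesic triangle on $\partial K$, and
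their angles and enclosed curvatures converge. By Gauss--Bonnet, the turning of
the subarc is $o(1)$. The given arc is a sum or difference of boundedly many such
subarcs, after extending it if necessary. Its turnings on the two sides differ by
the curvature on the arc.
\end{proof}

Next we find a curve that bisects the curvature with an error much smaller than
the curvature lying on it.

\begin{lemma}\label{lem:balance}
There are an integer $m$, tending to infinity as $\eps\to0$, and a smooth closed
curve $t=F(s)$ with $F,F'=o(1)$, such that the following hold.
\begin{enumerate}
\item The curve contains exactly $2m$ vertices $u_1,\dots,u_m,w_1,\dots,w_m$,
whose total curvature is $o(1)$.
\item The vertices above the curve, together with $u_1,\dots,u_m$, have total
curvature $2\pi-a$, where $|a|\le\kappa_*$ and $\kappa_*$ is the least curvature
of the $2m$ vertices.
\end{enumerate}
\end{lemma}

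\begin{proof}
It is enough to treat each fixed $m$, with $1/m$ in place of $o(1)$, for all
sufficiently small $\eps$. Then $m$ can grow slowly as $\eps\to0$.

Divide the $s$-circle into $M$ equal intervals. Let $\phi_j$ be a smooth bump
with values in $[0,1]$, supported inside interval $j$ and equal to $1$ on its
middle half. We take $F=\sum_j\lambda_j\phi_j$ with $|\lambda_j|\le t_0$. Let
\emph{zone $j$} be the region $|t|<t_0\phi_j(s)$. For constants $b_1,b_2>0$
depending only on $K$, each zone has curvature at most $b_2t_0/M$, and at least
$b_1t_0/M$ on each side of $t=0$, once $t_0$ and then $\eps$ are small. Fix $M$
with $(M-2m)b_1>2mb_2$, and then fix $t_0$ so small that $|F|,|F'|<1/m$.

Pick a vertex of greatest curvature in each zone. Of these $M$ vertices, take
the $2m$ of greatest curvature as the $u_i$ and $w_i$. Their total curvature is
below $1/m$ for small $\eps$. In their zones, choose $\lambda_j$ so that the
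curve passes through them. Every vertex in the other zones has curvature at most
$\kappa_*$.

Now lower all the other $\lambda_j$ from $t_0$ to $-t_0$. The side $t>0$ of the
geodesic has curvature $2\pi+o(1)$, so by the choice of $M$ the sum in (2) starts
below $2\pi$ and ends above it. Count the vertices crossed one at a time,
breaking ties arbitrarily. Each adds at most $\kappa_*$, so at some moment
$|a|\le\kappa_*$. An arbitrarily small perturbation of $F$ moves any additional
vertices on the curve to the sides where they were counted.
\end{proof}

Put $u=u_1$ and $w=w_1$, and shift $s$ so that $u$ has $s=0$. Choose $L$ congruent
to the $s$-coordinate of $w$, with
$0\le L-1/(\sqrt m\,\kappa_*)<\ell$. Since $m\kappa_*=o(1)$,
\begin{equation}\label{eq:lever}
L\to\infty,\qquad aL=o(1),\qquad L\sum_i\kappa(u_i)\to\infty,\qquad
L\sum_i\kappa(w_i)\to\infty .
\end{equation}
Define the belt by
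\[
t=F(s)+\delta\,(y-b(s)),\qquad 0\le y\le1 .
\]
Here $b$ is a smooth periodic function with values in $[0,1]$, chosen to put the
$u_i$ on the first turn of $\sigma_1$ and the $w_i$ on the last turn of
$\sigma_3$. These parts of the strands do not depend on~$\eta$. In particular,
$u=(0,1)$ and $w=(L,0)$. Take $\delta=o(1)$ so small that $\delta b'=o(1)$ and the
belt contains no other vertex. Lemma~\ref{lem:turn} then applies to every arc in
the belt with bounded length and bounded $dy/ds$.

We describe the teeth in $N$; those in $S$ are symmetric. Call a plane curve
\emph{level} if all its tangents are within $o(1)$ of the rightward direction.
By Lemma~\ref{lem:turn}, the boundary of $N$, from $u$ back to $u$, develops to a
level curve $Z(s)$, $0\le s\le\ell$. There is a constant $c_0>0$ such that the
distance between two points of $\partial N$ is at least $c_0$ times the cyclic
distance between their parameters.

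Let $\mu\le\min(1,c_0/2)$ be a small positive constant, to be fixed in
Lemma~\ref{lem:cap}. Let $O$ be the point on the perpendicular bisector of
$Z(0)Z(\ell)$ at distance $\ell/\mu$ below that segment. The ray from $O$ through
$Z(s)$ is within $\mu/2+o(1)$ of vertical. It leans left by at least $\mu/5$ for
$s\le\ell/4$, and right by at least $\mu/5$ for $s=\ell$. The function
$g(s)=|Z(s)-O|$ is continuous on $\partial N$, and $|g'|\le\mu$. For each vertex
$v$ of $N$, choose a foot $s$ and a path in $N$ from it to $v$ that minimize
\[
g(s)+\text{length of the path}.
\]

\begin{lemma}\label{lem:teeth}
These paths form a system of teeth, and no foot is at $u$. When attached to $Z$
at their feet, they lie on distinct rays from $O$. Their lengths are bounded by a
constant $H$ independent of~$\mu$.
\end{lemma}

\begin{proof}
Since $\mu<c_0$, a path that returns to $\partial N$ can be improved by starting
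at the point of return. So each chosen path is a geodesic in the interior of $N$,
apart from its foot, and passes through no vertex.

Moving the foot in either direction cannot help. By the first variation of
length, each of the two angles between the path and $\partial N$ is therefore at
least the corresponding angle between the ray from $O$ and $Z$. At a point other
than $u$, both pairs of angles sum to the interior angle of $N$, so equality
holds. At $u$, the two lower bounds sum to at least $\pi+2\mu/5-o(1)$, whereas the
interior angle is $\pi+o(1)$. So $u$ is not a foot.

Two paths through a common point have equal cost up to that point, so the
exchange argument of Lemma~\ref{lem:grow} shows that they are disjoint. Their rays
are distinct because a nearly vertical line meets $Z$ at most once. Finally, a
path is at most $\mu\ell$ longer than a shortest path from $v$ to~$\partial N$.
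\end{proof}

Run Zip-Spiral with these teeth, making the spikes so thin that they too are
disjoint when attached to $Z$, with long sides within $\mu$ of vertical. Develop
the cut surface with $u$ at the origin and the gate of $B$ horizontal at $u$.

Let $\alpha$ be the upper boundary of $B$, consisting of a gate followed by
$\sigma_1$. Let $\beta$ be its lower boundary, consisting of $\sigma_3$ followed
by a gate. They have the same endpoints. Extend both by the same two rays at angle
$1/5$ to the horizontal: down and to the left from the left end, and up and to
the right from the right end.

We will twice use the principle behind radially monotone cuts \cite{OR16}:
\begin{quote}
$(*)$ If the distance from a point $z$ increases strictly along a plane curve,
then the curve meets a nontrivial rotation of itself about $z$ at most in $z$.
\end{quote}

\begin{lemma}\label{lem:strips}
Each strip develops injectively onto the region between two level curves. The
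strip $A$ together with the spikes of $S$ develops injectively, and lies strictly
above $\alpha$ except at $u$.
\end{lemma}

\begin{proof}
Apart from a bounded number of turns at its ends, a strip lies in the vertex-free
annulus below all $u_i$ and above all $w_i$. A curve along the strip in this
annulus can be deformed into $O(L)$ closed turns followed by at most two more
turns. By Gauss--Bonnet, each closed turn changes the developed direction by
exactly $a$. So by \eqref{eq:lever} and Lemma~\ref{lem:turn}, the developed
$s$-direction varies by $o(1)$ over the whole strip. The directions of $A$ and
$B$ agree to within $o(1)$ at $u$, and those of $B$ and $C$ at $w$.

Thus in every strip the $s$-direction is within $o(1)$ of horizontal, and the
$y$-direction is within $o(1)$ of vertical. Any two points of a strip can be
joined by a curve at constant relative height between its two boundaries, which
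is level, and a segment of constant $s$. The two displacements cannot cancel,
which proves the first statement. The spikes of $S$ are disjoint and point nearly
straight down from the lower boundary of $A$, so adding them preserves
injectivity.

At each $u_i$, the copy of $\sigma_1$ on $A$ turns left by $\kappa(u_i)$ more than
the copy on $B$. So we obtain the former from the latter by visiting the $u_i$ in
order along $\sigma_1$, and rotating the remaining tail counterclockwise by
$\kappa(u_i)$ about each. Include the right ray of $\alpha$ in the tail. Every
tail is a graph along which the distance from its initial point increases. Its
rotated copy starts above it, and by $(*)$ stays above it. Hence the copy of
$\sigma_1$ on $A$ is strictly above $\alpha$ except at $u$.

The rotation about $u_i$ moves the far end of $\sigma_1$ by
$(1+o(1))\kappa(u_i)L$, in a direction within $o(1)$ of straight up. By
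\eqref{eq:lever}, the height of this end above $\alpha$ tends to infinity. The rest
of the lower boundary of $A$, and all the spikes, are within bounded distance of
this end. So they too are above~$\alpha$.
\end{proof}

What remains is a substitute for the convexity of $N^+$. Let $\Gamma$ be the graph
formed by the left ray of $\alpha$, the two gates at $u$, and the copy of
$\sigma_2$ on $A$. By Lemma~\ref{lem:strips}, it lies on or above $\alpha$.

\begin{lemma}\label{lem:cap}
For a suitable constant $\mu$ and all small $\eps$, the disk $N^+$ develops
injectively and lies strictly above $\Gamma$, apart from its two gates.
\end{lemma}

\begin{proof}
We first choose constants that do not depend on $\mu$. Consider a vertex of $N$
within distance $r=c_0\ell/32$ of the boundary point $s=\ell/8$. If its foot is at
cyclic distance $\Delta$ from $\ell/8$, then optimality gives
$(c_0-\mu)\Delta\le2r$, so $\Delta\le\ell/8$. Because $K$ is positively curved,
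there is therefore a constant $0<\theta\le\min(1/10,\ell/(5H))$ such that the
vertices with feet in $[0,\ell/4]$ have total curvature more than $\theta$. Next
choose $h>0$ such that the vertices within distance $h$ of $\partial N$ have total
curvature at most $\theta/4$. Set
\[
\Lambda=2\ell+7H,\qquad c_1=\frac{h\theta}{8}\sin\frac\theta4,\qquad
\mu=\min\Bigl(\frac{c_0}2,\ \frac\theta4,\ \frac{c_1}\Lambda\Bigr).
\]

Let $Y$ be the developed boundary of $N^+$. This closed curve starts at the origin
with the gate of $A$ and ends with the gate of $B$. At each point of $Y$, let
$\Theta$ be the total sector angle passed so far. It increases weakly from $0$ to
$\Theta_{\max}=2\pi+o(1)$, and the length of $Y$ is at most $\Lambda$. The tangent
angle of $Y$ is $\Theta+o(1)$ on pieces of $\partial N$. On an inserted arc it
differs from $\Theta$ by the tilt of the tooth, so by at most $\mu/2+o(1)$.
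Sectors of radius less than $h$ have total angle at most $\theta/4$. Consequently,
\begin{equation}\label{eq:length}
\text{a part of $Y$ on which $\Theta$ increases by $\omega\ge\theta/2$ has length
at least $h\omega/2$.}
\end{equation}

\emph{The curve $Y$ is simple.} Otherwise it splits into two closed arcs, and on
one of them $\Theta$, continued cyclically, increases by some
$\omega\le\pi+\mu$. Let $e$ be the unit vector at the middle of this range of
angles. If $\omega\le2$, all tangents of the arc have positive $e$-component, so
it cannot close. If $\omega>2$, consider the part where $\Theta$ is within $1/2$ of
the middle. It has length at least $h/2$ by \eqref{eq:length}, and its tangents
have $e$-component at least $1/2$. All other tangents have $e$-component at least
$-3\mu$. The arc thus advances by at least $h/4-3\mu\Lambda>0$ in direction $e$,
again a contradiction.

It now suffices to compare $Y$ with $\Gamma$, which we do in three ranges.

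\emph{The range $\Theta\le\theta$.} Place $Z$ so that it begins along $Y$, and
extend it by a horizontal ray. We build this part of $Y$ by taking the teeth in
order. For each, we rotate the tail beyond its foot counterclockwise by
$\kappa(v)$ about its vertex $v$, and insert the arc traced by the foot. These
feet lie in $[0,\ell/4]$, so relative to the tail each tooth leans backward by at
least $\mu/5-o(1)$. Hence the distance from $v$ increases strictly along the tail,
and the inserted arc starts out above the tail. The arc is at constant distance
from $v$, so it does not meet the old tail again. By $(*)$, neither does the new
tail. All these curves are graphs, since their tangent angles have absolute value
at most $\theta+\mu$. Each step therefore raises the curve, and this part of $Y$
lies on or above $Z$.

Its length is at most $\ell/4+\theta H+o(1)<\ell/2$. For $\eta\le s\le3\ell/4$,
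the part of the belt between $\sigma_2$ and $\partial N$ contains no vertex, and
develops injectively as in Lemma~\ref{lem:strips}. So beyond the gate, $Z$ is
strictly above $\sigma_2$ in this range, and the same holds for~$Y$.

\emph{The range $\theta\le\Theta\le\Theta_{\max}-\theta$.} By \eqref{eq:length},
$Y$ rises by at least $2c_1$ while $\Theta$ goes from $\theta/2$ to $\theta$. It
descends by at most $\mu\Lambda\le c_1$ in total while $\Theta\le\pi$. So its
height is at least $c_1$ for $\theta\le\Theta\le\pi$. The same argument, run
backward from the end of $Y$, covers $\pi\le\Theta\le\Theta_{\max}-\theta$. Within
horizontal distance $\Lambda$ of the origin, $\Gamma$ has height at most $o(1)$.

\emph{The range $\Theta\ge\Theta_{\max}-\theta$.} Here $Y$ runs to the right, at
an angle of at most $\theta+\mu<1/5$ to the horizontal, and ends with the gate of
$B$. Before reaching that gate, it is therefore strictly above the left ray
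of~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The zipper visits every vertex, since those in the belt lie on $\sigma_1$ and
$\sigma_3$. By Lemma~\ref{lem:cap}, the body $N^-\subset N^+$ develops injectively
and meets $A$ only in their common gate. It stays within distance $\Lambda$ of the
origin, whereas the spikes of $S$ are at distance $(1+o(1))L$. Together with
Lemma~\ref{lem:strips}, this shows that the upper half develops injectively and
lies strictly above $\alpha$, apart from the gate of~$B$.

The half-turn exchanges $\alpha$ with $\beta$, rays included. So the lower half
develops injectively and lies strictly below $\beta$, apart from the other gate
of $B$. Finally, $B$ develops injectively onto the region between $\alpha$ and
$\beta$. The whole development is therefore a net.
\end{proof}

\section{Open Problems}
\label{sec:open}

The question of Lubiw et al.\ is still unanswered in general. The $\eps$ of
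Theorem~\ref{thm:smooth} depends on $K$, because Lemma~\ref{lem:balance} needs many
vertices near one closed geodesic. A next step would be a bound independent of
the shape.

\begin{open}
Is there a constant $\kappa_0>0$ such that every convex polyhedron with all
curvatures below $\kappa_0$ has a zipper net?
\end{open}

Our spirals can also be very long. In Theorem~\ref{thm:geodesic}, the number of
turns grows like the reciprocal of the curvature at the ends of the zipper.

\begin{open}
Does every centrally symmetric convex polyhedron with $n$ vertices have a zipper
net whose length of cut, divided by the diameter, is bounded by a function of $n$
of order $o(n)$?
\end{open}

\end{document}
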